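# Nearly Tight Simple Pricing for Proportional Complementarities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Devanur, Goldner and McAfee showed that simple pricing approximates optimal revenue within a factor 12 for pairwise proportional complementarities. For rank $k$ and degree $d$, their factor is $8\min\{d,k\}+4$. We improve 12 to 5.42 and show that item prices or bundling cannot guarantee a factor below 5. For every rank, we determine the worst-case ratio of these mechanisms to within an additive 0.42. We also give a nested menu with ratio $d+5.3$ and show that no deterministic mechanism can guarantee less than $d+1$. The main tool is a new inequality for an additive buyer, $\mathrm{Rev}\le \mathrm{SRev}+1.42\,\mathrm{BRev}$. It also improves the best known ratio for the classical additive problem from 2.5 to 2.42.

## 1. Introduction

### Model

We use the model of [CDGM]. There are $m$ items and one buyer with independent base values $t_i\ge0$. A directed hypergraph has hyperedges $(T,i)$ with $i\notin T$ and known weights $\eta^\ell_{iT}\ge0$. The value of a set $S$ is

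$$v(t,S)=\sum_{i\in S}\eta_i(S)\,t_i,\qquad \eta_i(S)=1+\max_\ell\sum_{T\subseteq S\setminus\{i\}}\eta^\ell_{iT}.$$

Each source $T$ has at most $k$ items (the *rank*), and each item lies in the source of at most $d$ hyperedges (the *degree*). We take $d,k\ge1$. The pairwise case is $k=1$.

A mechanism is a closed menu of lotteries with nonnegative prices, including the empty set at price 0. Ties are broken in the seller's favor. Let $\mathrm{OPT}$ be the optimal revenue. Write $|x|=\sum_i x_i$, and put

$$X_i=\eta_i([m])\,t_i,\quad R_i=\sup_p p\Pr[X_i\ge p],\quad \mathrm{SRev}=\sum_iR_i,\quad \mathrm{BRev}=\sup_p p\Pr[|X|\ge p].$$

We assume these are finite. $\mathrm{BRev}$ is the revenue from selling the grand bundle. Let $\mathrm{Rev}$ be the optimal revenue from an *additive* buyer with values $X$.

A *separate/free* mechanism [CDGM] gives away a set $F$ and prices each $i\notin F$ at $\eta_i(F)$ times the monopoly price of $t_i$. Let $\mathrm{SF}$ be the best revenue of such a mechanism. A *nested menu* posts prices on a chain of bundles; grand bundling is a special case.

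### Previous results

The main theorem of [CDGM] is

$$\mathrm{OPT}\le(8\min\{d,k\}+4)\max\{\mathrm{SF},\mathrm{BRev}\}.$$

It combines $\mathrm{OPT}\le\mathrm{Rev}$ and $\mathrm{SRev}\le4\min\{d,k\}\,\mathrm{SF}$ with a bound for additive buyers. The $\Omega(k)$ lower bound in that paper compares a proxy for revenue with a relaxed benchmark. Its authors note that it does not establish a gap in actual revenue.

For additive buyers, the ratio $\mathrm{Rev}/\max\{\mathrm{SRev},\mathrm{BRev}\}$ was bounded by 6 in [BILW] and by 5.2 in [MS]. The strongest recent results are these:

- Huang [H] proved $\mathrm{Rev}\le\mathrm{SRev}+\frac{\pi^2}{6}\mathrm{BRev}$.
- Giannakopoulos and Hahn [GH] proved that the worst-case ratio lies in $[2.19,\,2.5]$.

Substituting Huang's inequality into [CDGM] gives the ratio $4\min\{d,k\}+\pi^2/6$, about 5.645 in the pairwise case. We treat this as the bound to beat for complementarities.

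### New results

**Theorem 1.** For independent nonnegative values, $\mathrm{Rev}\le\mathrm{SRev}+1.42\,\mathrm{BRev}$. In particular, $\mathrm{Rev}\le2.42\max\{\mathrm{SRev},\mathrm{BRev}\}$.

Let $\rho_k=(k+1)^{k+1}/k^k$. Then $\rho_1=4$, and $\rho_k/k$ decreases to $e$.

**Theorem 2.** For proportional complementarities of rank $k$ and degree $d$:

(a) $\mathrm{OPT}\le\min\{\rho_k,\,2d+1\}\,\mathrm{SF}+1.42\,\mathrm{BRev}$.

(b) Some nested menu earns at least $\mathrm{OPT}/(d+5.3)$.

**Theorem 3.** Let $\delta>0$.

(a) For every $k$, there is an instance of rank $k$ on which $\mathrm{OPT}$ is at least $\rho_k+1-\delta$ times the revenue of every item pricing and of every grand-bundle price.

(b) For every $s,N\ge1$, there is an instance with $s+1$ items and $d=k=s$ on which $\mathrm{OPT}$ is at least $s+1-\delta$ times the revenue of every menu with at most $N$ entries. Taking $N=2^{s+1}$ covers all deterministic mechanisms.

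Both lower bounds concern actual revenues. The table summarizes the ratios.

| Setting | [CDGM] | Using [H] or [GH] | This paper | Lower bound |
|---|---|---|---|---|
| Additive; separate sale or bundle | 5.382 | 2.5 | **2.42** | 2.19 [GH] |
| Pairwise; item prices or bundle | 12 | 5.645 | **5.42** | **5** |
| Rank $k$; item prices or bundle | $8k+4$ | $4k+1.645$ | $\boldsymbol{\rho_k+1.42}$ | $\boldsymbol{\rho_k+1}$ |
| Degree $d$; deterministic | $8d+4$ | $4d+1.645$ | $\boldsymbol{d+5.3}$ | $\boldsymbol{d+1}$ |

The proof of Theorem 1 shares ingredients with earlier work. Item-wise caps and exponential-moment constraints appear in [GH]. The residual "total value minus utility" appears in [H]. Removing the largest value is the basic step of [CDW]. The new ingredients are a second removal in a Poisson representation (Lemma 5) and a comparison between capped excesses and Laplace transforms (Lemma 6).

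## 2. Proof of Theorem 1

### 2.1 Reductions

We may assume that each $X_i$ has finite support and an atom at 0. The following operations achieve this. They only decrease values, and hence $\mathrm{SRev}$ and $\mathrm{BRev}$, and in the limit they lose no revenue.

1. Truncate all values at $M$. A menu with payment rule $p$ still earns at least $\mathbb E[p(X);\max_iX_i\le M]$.
2. Round values down to multiples of $\delta^2/m$ and multiply all prices by $1-\delta$. Suppose type $x$ chose $(q,p)$ and its rounding $x'$ now chooses $(q',(1-\delta)p')$. Adding the two optimality inequalities gives $\delta(p-p')\le(q-q')\cdot(x-x')\le\delta^2$. Thus $p'\ge p-\delta$.
3. Independently replace each value by 0 with a small probability.

Normalize $\mathrm{BRev}=1$; the case $\mathrm{BRev}=0$ is trivial. Fix a menu with allocation rule $q(x)\in[0,1]^m$ and utility $u(x)\ge0$. Let

$$\Gamma=\mathbb E[X\cdot q(X)-u(X)]-\mathrm{SRev}.$$

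We must show $\Gamma\le1.42$. The function $u$ is convex with subgradient $q$. Along coordinate $i$, therefore, $q_i$ is nondecreasing and $u$ is its integral.

### 2.2 Removing separate-sale revenue

Since $R_i\le\mathbb EX_i$, we can choose $c_i\ge0$ with $\mathbb E\min(X_i,c_i)=R_i$. Set $Y_i=(X_i-c_i)^+$.

**Lemma 4.** There are functions $D,L_1,\dots,L_m$ on the support of $Y$ with the following properties:

1. $D(y)\le|y|$ and $L_i(y)\ge0$.
2. $L_i(y)\ge D(y)-D(y')$ whenever $y'$ is obtained from $y$ by weakly lowering coordinate $i$.
3. $\Gamma\le\mathbb E\big[D(Y)-\sum_iL_i(Y)\big]$.

*Proof.* Let $X^{(i)}$ be $X$ with coordinate $i$ replaced by $\min(X_i,c_i)$. We claim that

$$\mathbb E\big[X_iq_i(X)-\big(u(X)-u(X^{(i)})\big)\big]\le R_i.\tag{1}$$

Condition on $X_{-i}$. The left side is linear in $q_i$, which is a mixture of indicators of upper rays, possibly empty. Consider a ray with endpoint $p$. If $p\ge c_i$, the left side is at most $p\Pr[X_i\ge p]\le R_i$. If $p<c_i$, it is at most $\mathbb E\min(X_i,c_i)=R_i$. This proves (1).

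Define

$$U(y)=\mathbb E[u(X)\mid Y=y],\qquad \sigma_i(y)=\mathbb E[u(X)-u(X^{(i)})\mid Y=y].$$

Put $D(y)=|y|-U(y)$ and $L_i(y)=y_i-\sigma_i(y)$. Property 1 follows from $u\ge0$ and $q_i\le1$. Summing (1) gives property 3.

Property 2 is equivalent to $\sigma_i(y)\le y_i'+U(y)-U(y')$. By independence, the conditional law of $X_{-i}$ is the same at $y$ and at $y'$.

- If $y_i'>0$, then $\sigma_i(y)=U(y)-U(y')+\sigma_i(y')$, and $\sigma_i(y')\le y_i'$.
- If $y_i'=0<y_i$, then $Y=y'$ forces $X_i\le c_i$. Monotonicity of $u$ gives $\sigma_i(y)\le U(y)-U(y')$.

The case $y=y'$ is property 1. ∎

### 2.3 Two removals in a Poisson process

List the pairs $(i,z)$ for which $z>0$ is an atom of $Y_i$, in nonincreasing order of $z$. Starting from time 0, assign them consecutive half-open intervals of lengths

$$\ln\frac{\Pr[Y_i\le z]}{\Pr[Y_i<z]}.$$

A time $a$ in the interval of $(i,z)$ has *label* $i$ and *height* $h(a)=z$. All later times have label 1 and height 0. Thus $h$ is nonincreasing.

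For a set $\xi$ of times, let $y(\xi)_i$ be the greatest height of a point of $\xi$ with label $i$, or 0 if there is none. Now let $\xi=\{T_1<T_2<\cdots\}$ be a rate-one Poisson process. The coordinates of $y(\xi)$ are independent, and the interval lengths telescope to give $y(\xi)\overset{d}{=}Y$. Define

$$\phi(a)=\mathbb E\,\big|y(\xi\cap(a,\infty))\big|,\qquad Q(a)=1-ae^{-a}-e^{-2a}.$$

We have

$$Q'(a)=e^{-a}(a-1+2e^{-a})>0,\qquad Q''(a)=e^{-2a}\big((2-a)e^a-4\big)<0.$$

So $Q$ is a concave distribution function on $[0,\infty)$, and $Q'\le Q'(0)=1$.

**Lemma 5.** $\displaystyle\Gamma\le\int_0^\infty\phi(a)\,dQ(a)$.

*Proof.* Let $i_r$ be the label of $T_r$. Put $w=e^{-T_1}$, $\xi'=\xi\setminus\{T_1\}$, and

$$s_r=|y(\{T_r,T_{r+1},\dots\})|,\qquad \Delta_r=s_r-s_{r+1}\in[0,h(T_r)].$$

The pair $(T_1,T_2)$ has density $e^{-b}$ on $0<a<b$. Integrating out $a$ gives, for every bounded measurable $f$,

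$$\mathbb E[w f(\xi')]=\mathbb E[(1-w)f(\xi)].\tag{2}$$

Let $J(\xi)=\mathbf 1[i_1\ne i_2]\,L_{i_2}(y(\xi))\ge0$. Then $\sum_iL_i(y(\xi))\ge L_{i_1}(y(\xi))+J(\xi)$. By (2), $\mathbb EJ(\xi)\ge\mathbb E[wJ(\xi')]$. Lemma 4 therefore gives $\Gamma\le\mathbb EI$, where

$$I=D(y(\xi))-L_{i_1}(y(\xi))-wJ(\xi').$$

We bound $I$ in three cases, using properties 1 and 2.

*Case $i_1=i_2$.* Lowering coordinate $i_1$ to zero gives

$$I\le s_2-h(T_2)\le s_2-w\Delta_3-(1-w)\Delta_2.$$

*Case $i_1\ne i_2=i_3$.* Deleting $T_1$ gives $I\le D(y(\xi'))\le s_2$.

*Case $i_1\ne i_2$ and $i_2\ne i_3$.* Deleting $T_1$ and then $T_3$ gives

$$I\le(1-w)D(y(\xi'))+wD(y(\xi'\setminus\{T_3\}))\le s_2-w\Delta_3.$$

Here $|y(\xi'\setminus\{T_3\})|=s_2-\Delta_3$ because $T_2$ and $T_3$ have different labels.

In every case,

$$I\le s_2-w\Delta_3+w\,\mathbf 1[i_2=i_3]\Delta_3-(1-w)\,\mathbf 1[i_1=i_2]\Delta_2.$$

The last two terms cancel in expectation by (2). Given $T_1,\dots,T_r$, the mean of $s_{r+1}$ is $\phi(T_r)$. Hence

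$$\begin{aligned}
\Gamma&\le\mathbb E\big[\phi(T_1)-w\phi(T_2)+w\phi(T_3)\big]\\
&=\int_0^\infty\phi(a)\,e^{-a}\big[1-(1-e^{-a})+(a-1+e^{-a})\big]\,da
=\int_0^\infty\phi\,dQ.
\end{aligned}$$

∎

### 2.4 Bounding the remainder by bundle revenue

**Lemma 6.** For every $i$ and $\lambda>0$,

$$\mathbb E(1-\lambda Y_i)^+\ge\frac12\int_0^2\mathbb Ee^{-s\lambda X_i}\,ds.$$

*Proof.* The statement does not use the normalization, so we rescale to $\lambda=1$ and drop the index. We may assume $R>0$, so $c>0$. Let $G(x)=\Pr[X>x]$. Then $G(x)\le R/x$ and $\int_0^cG=R$. Put

$$K(x)=\frac12\int_0^2(1-e^{-sx})\,ds.$$

We must show $\mathbb E\min(Y,1)\le\mathbb EK(X)$. The derivative $K'$ is positive and decreasing, with $K'(0)=1$. Changing the order of integration gives

$$\frac{K(c)}c=\int_0^2\Big(1-\frac t2\Big)e^{-tc}\,dt,$$

$$\int_c^{c+1}\frac{1-K'(x)}x\,dx=\int_0^2\Big(1-\frac{t^2}4\Big)\frac{1-e^{-t}}t\,e^{-tc}\,dt.$$

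The second quantity is at most the first. Indeed, $(1+t/2)(1-e^{-t})\le t$ is equivalent to $\tanh(t/2)\le t/2$. Therefore

$$\int_c^{c+1}(1-K')G\le R\,\frac{K(c)}c\le\int_0^cK'G.$$

The last step is Chebyshev's integral inequality for the nonincreasing functions $K'$ and $G$. It follows that

$$\mathbb E\min(Y,1)=\int_c^{c+1}G\le\int_0^{c+1}K'G\le\mathbb EK(X).$$

∎

Let $E_r(\lambda)=\int_1^\infty e^{-\lambda x}x^{-r}dx$ be the exponential integrals, and set

$$\Psi(\lambda)=-\ln E_2(\lambda),\qquad\overline\Psi(\lambda)=\frac12\int_0^2\Psi(s\lambda)\,ds.$$

The function $\Psi$ is concave because Laplace transforms are log-convex. Call a nonnegative pair $(n,A)$ *admissible* if $\overline\Psi(\lambda)\le n+A\lambda$ for all $\lambda>0$. The admissible set is convex and is closed under increasing either coordinate.

**Lemma 7.** If $(n,A)$ is admissible, then $\phi(n)\le A$.

*Proof.* If $h(n)=0$, then $\phi(n)=0$. Otherwise put $\lambda=1/h(n)$ and $Z=y(\xi\cap(n,\infty))$. An arrival before time $n$ makes $\prod_i(1-\lambda y(\xi)_i)^+$ vanish. Also $\lambda Z_i\le1$ for every $i$. By independence,

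$$\prod_i\mathbb E(1-\lambda Y_i)^+=e^{-n}\prod_i(1-\lambda\mathbb EZ_i)\le e^{-n-\lambda\phi(n)}.$$

Since $\mathrm{BRev}=1$, the sum $|X|$ is stochastically dominated by the law with density $x^{-2}$ on $[1,\infty)$. Lemma 6 and Jensen's inequality give

$$\prod_i\mathbb E(1-\lambda Y_i)^+\ge\exp\Big(\frac12\int_0^2\ln\mathbb Ee^{-s\lambda|X|}\,ds\Big)\ge e^{-\overline\Psi(\lambda)}.$$

Thus $n+\lambda\phi(n)\le\overline\Psi(\lambda)\le n+A\lambda$. ∎

### 2.5 Evaluating the constant

Suppose $\Psi(\lambda)\le a+b\lambda$ for all $\lambda>0$. Then $(a,b)$ is admissible. Moreover,

$$\overline\Psi(\lambda)=\frac12\int_1^2\Psi(s\lambda)\,ds+\frac12\overline\Psi(\lambda/2).$$

So if $(n,A)$ is admissible, then so is $\big(\frac{a+n}2,\frac{3b+A}4\big)$.

We use the tangents to $\Psi$ at $\lambda=2^j$ for $-10\le j\le7$. The tangent at $\lambda$ has slope $E_1(\lambda)/E_2(\lambda)$ and intercept $\Psi(\lambda)-\lambda E_1(\lambda)/E_2(\lambda)$. These can be checked from

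$$E_2(\lambda)=e^{-\lambda}-\lambda E_1(\lambda),\qquad E_1(\lambda)=-\gamma-\ln\lambda-\sum_{r\ge1}\frac{(-\lambda)^r}{r\cdot r!},$$

where $\gamma$ is Euler's constant.

In the table, $a_j$ and $b_j$ are the intercept and slope. Starting from $(n_{-10},A_{-10})=(a_{-10},b_{-10})$, the other columns are

$$n_j=\frac{a_j+n_{j-1}}2,\qquad A_j=\frac{3b_j+A_{j-1}}4,\qquad \theta_j=(A_{j-1}-A_j)\,Q\Big(\frac{n_{j-1}+n_j}2\Big).$$

Every entry is rounded up, and the last three columns are computed from displayed entries. Hence every $(n_j,A_j)$ is admissible.

| $j$ | $a_j$ | $b_j$ | $n_j$ | $A_j$ | $\theta_j$ |
|---:|---:|---:|---:|---:|---:|
| −10 | 0.00096 | 6.4013 | 0.00096 | 6.4013 | |
| −9 | 0.00190 | 5.7378 | 0.00143 | 5.9037 | 0.00060 |
| −8 | 0.00372 | 5.0906 | 0.00258 | 5.2939 | 0.00123 |
| −7 | 0.00722 | 4.4669 | 0.00490 | 4.6737 | 0.00232 |
| −6 | 0.01387 | 3.8752 | 0.00939 | 4.0749 | 0.00425 |
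| −5 | 0.02620 | 3.3253 | 0.01780 | 3.5127 | 0.00755 |
| −4 | 0.04852 | 2.8270 | 0.03316 | 2.9985 | 0.01278 |
| −3 | 0.08769 | 2.3890 | 0.06043 | 2.5414 | 0.02043 |
| −2 | 0.15405 | 2.0171 | 0.10724 | 2.1482 | 0.03039 |
| −1 | 0.26203 | 1.7138 | 0.18464 | 1.8224 | 0.04139 |
| 0 | 0.42983 | 1.4774 | 0.30724 | 1.5637 | 0.05076 |
| 1 | 0.67686 | 1.3029 | 0.49205 | 1.3681 | 0.05524 |
| 2 | 1.01836 | 1.1818 | 0.75521 | 1.2284 | 0.05287 |
| 3 | 1.45835 | 1.1034 | 1.10678 | 1.1347 | 0.04476 |
| 4 | 1.98614 | 1.0562 | 1.54646 | 1.0759 | 0.03396 |
| 5 | 2.58053 | 1.0296 | 2.06350 | 1.0412 | 0.02346 |
| 6 | 3.21866 | 1.0152 | 2.64108 | 1.0217 | 0.01496 |
| 7 | 3.88258 | 1.0077 | 3.26183 | 1.0112 | 0.00886 |

Let $\Phi$ interpolate the points $(n_j,A_j)$ linearly and be constant beyond both ends. Lemma 7 gives $\phi\le\Phi$ on $[n_{-10},\infty)$. Integration by parts and concavity of $Q$ give

$$\int\Phi\,dQ=A_7+\int(-\Phi')\,Q\le A_7+\sum_j\theta_j=1.41701.$$

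It remains to treat $0<a<n_{-10}$. Restrict the integral defining $E_2$ to $x\le1/(1-e^{-a})$, a set of mass $e^{-a}$. Jensen's inequality gives

$$\Psi(\lambda)\le a+\lambda e^a\ln\frac1{1-e^{-a}}.$$

By Lemma 7, $\phi(a)\le e^a(a+\ln(1/a))$. On $(0,0.00096)$, this bound exceeds $A_{-10}$ and has average less than 8. Since $Q'\le1$, Lemma 5 yields

$$\Gamma\le1.41701+(8-6.4)(0.00096)<1.42.$$

This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Put $g_i(S)=\mathbf 1[i\in S]\,\eta_i(S)/\eta_i([m])\in[0,1]$. Then $v(t,S)=\sum_iX_ig_i(S)$. Replacing each lottery by the vector $(\mathbb E g_i(S))_i$ turns any menu into an additive menu with the same utilities and prices. This recovers the inequality $\mathrm{OPT}\le\mathrm{Rev}$ of [CDGM]. By Theorem 1,

$$\mathrm{OPT}\le\mathrm{SRev}+1.42\,\mathrm{BRev}.\tag{3}$$

Let $p_i$ be a monopoly price of $X_i$. As in [CDGM], we assume it exists; otherwise use nearly optimal prices.

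Say that $j$ *supports* $i$ if $j\in T$ for some hyperedge $(T,i)$. Each item supports at most $d$ others.

### Part (a)

Consider the free set $F$ and an item $i\notin F$. If $X_i\ge p_i$, adding $i$ to any set that contains $F$ but not $i$ increases value by at least the price of $i$. So, as in [CDGM],

$$\mathrm{SF}\ge\sum_{i\notin F}\frac{\eta_i(F)}{\eta_i([m])}R_i.\tag{4}$$

Make each item free independently with probability $k/(k+1)$. For $|T|\le k$ and $i\notin T$,

$$\Pr[T\subseteq F,\ i\notin F]\ge1/\rho_k.$$

For each $i$, apply this to the constant term and to the hyperedges of an index $\ell$ attaining $\eta_i([m])$. Taking expectations in (4) gives $\mathrm{SF}\ge\mathrm{SRev}/\rho_k$.

Next, join two items if one supports the other. Every subgraph of this graph has average degree at most $2d$, so the graph is $(2d+1)$-colorable. If $F$ is the complement of a color class, then $\eta_i(F)=\eta_i([m])$ for all $i\notin F$. The best class gives $\mathrm{SF}\ge\mathrm{SRev}/(2d+1)$. Part (a) now follows from (3).

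### Part (b)

Number the items so that $p_1\le\dots\le p_m$. In this order, give each item a color unused by the earlier items it supports. At most $d+1$ colors are needed.

For a color class $P$, offer the nested bundles

$$S_i=[m]\setminus\{j\in P:j>i\}\quad\text{at price }p_i,\qquad i\in P.$$

The bundle $S_i$ contains $i$ and all its supporters, so $g_i(S_i)=1$. Every smaller bundle of the menu omits $i$. Hence, when $X_i\ge p_i$, the buyer weakly prefers $S_i$ to every smaller bundle and to buying nothing. She therefore pays at least $p_i$.

Put $V_i=p_i\mathbf 1[X_i\ge p_i]$. The menu for $P$ earns at least $\mathbb E\max_{i\in P}V_i$. The revenues of the $d+1$ menus thus sum to at least $\mathbb E\max_iV_i$.

Normalize $\mathrm{BRev}=1$. Every $V_i$ except one maximizer satisfies $V_i\le|X_{-i}|$. By independence and $\Pr[|X_{-i}|\ge x]\le1/x$,

$$\mathrm{SRev}-\mathbb E\max_iV_i\le\sum_i\mathbb E\big[V_i\mathbf 1[V_i\le|X_{-i}|]\big]\le\sum_i\mathbb E\min(X_i,1).$$

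Also,

$$(1-e^{-1/2})\sum_i\mathbb E\min(X_i,1)\le\sum_i\mathbb E(1-e^{-X_i/2})\le-\ln\mathbb Ee^{-|X|/2}\le\Psi(1/2).$$

The table gives $\Psi(1/2)<1.119$, so $\sum_i\mathbb E\min(X_i,1)<2.85$. With (3), this gives

$$\mathrm{OPT}\le\mathbb E\max_iV_i+4.27\,\mathrm{BRev}.$$

The best of the $d+1$ menus and the grand bundle therefore earns at least $\mathrm{OPT}/(d+5.27)$. ∎

## 4. Proof of Theorem 3

Both constructions use widely separated value scales, a device from [BCKW] and [HN2].

Fix a finite list of indices $e=1,2,\dots$, each with an item $i(e)$ and a weight $w_e\in(0,1]$. Let the $x_i$ be independent. For each $e$ with $i(e)=i$, let $x_i=H^e$ with probability $w_eH^{-e}$; otherwise let $x_i=0$. The valuation is $\sum_ix_if_i(S)$, where $0\le f_i\le2$. We let $H\to\infty$ with all other parameters fixed.

*Type $e$* is the profile whose only nonzero coordinate is $x_{i(e)}=H^e$. Let $\pi_e$ be its payment. Since $\mathbb Ex_i=O(1)$ and $\Pr[x_i>0]=O(1/H)$, profiles with two or more nonzero coordinates contribute $O(1/H)$ expected value. Uniformly over menus,

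$$\text{revenue}=\sum_ew_e\,\pi_e/H^e+o(1).\tag{5}$$

### Part (a): item prices and bundling

**The instance.** Fix a small $\varepsilon>0$ and integers $n,L$. The items form disjoint layers

$$V_n=[L],\qquad V_u=[L]\times\prod_{v>u}V_v\quad(1\le u<n).$$

An item $i\in V_u$ has a coordinate $i[v]\in V_v$ for each $v>u$. Define

$$h_i(S)=\sum_{v>u}\varepsilon(1-\varepsilon)^{v-u-1}\mathbf 1[i[v]\in S]\le1,\qquad \eta_i(S)=1+\frac{h_i(S)^k}{\varepsilon}.$$

Expanding the power gives nonnegative hyperedge weights of rank at most $k$.

Number the items layer by layer, starting with $V_1$. Use one index $e=i$ per item, with weight $w_i=1/(n|V_u|)$ for $i\in V_u$. These weights sum to 1. Taking $t_i=\varepsilon x_i$ gives

$$f_i(S)=\mathbf 1[i\in S]\big(\varepsilon+h_i(S)^k\big).$$

**Optimal revenue.** For $i\in V_u$, let $S_i=\{i\}\cup\{i[v]:v>u\}$. Call $i$ *good* if $(i[v])[v']\ne i[v']$ whenever $u<v<v'$. In each layer, at most a fraction $n^2/L$ of the items are not good.

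If $i$ is good, then $f_j(S_i)\le\varepsilon$ for every $j\ne i$. Offer $S_i$ at price $h_i(S_i)^kH^i$ for each good $i$. A good type $i$ gets utility $\varepsilon H^i$ from its own bundle and no more from any other. Since $h_i(S_i)^k\ge1-k(1-\varepsilon)^{n-u}$, equation (5) gives

$$\mathrm{OPT}\ge1-\frac{k}{\varepsilon n}-\frac{n^2}L-o(1).\tag{6}$$

**Item prices.** Fix any item prices $r_j\ge0$, and take $H\ge4$. Put $F=\{j:r_j\le H^{j-1/2}\}$.

Type $i$ spends at most $2H^i$, so every item $j>i$ that it buys lies in $F$. Hence

$$\pi_i/H^i\le\varepsilon+h_i(F)^k.$$

Call $i$ *exceptional* if an item in a later layer has a price in $(H^{i-1/2},2H^i]$. These intervals are disjoint, and $\sum_{v>u}|V_v|\le n|V_u|/L$. So the exceptional items have total weight at most $n/L$.

Type $i$ pays only for items in $S_i$. If $i\in F$ is not exceptional, then $\pi_i\le nH^{i-1/2}$. The revenue is therefore at most

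$$\sum_{i\notin F}w_ih_i(F)^k+\varepsilon+2n/L+o(1).\tag{7}$$

To bound the sum, define

$$\alpha_u=\frac{|F\cap V_u|}{|V_u|},\qquad z_u=\sum_{v>u}\varepsilon(1-\varepsilon)^{v-u-1}\alpha_v,$$

with $z_u$ defined for $0\le u\le n$. For a uniformly random $i\in V_u$, the coordinates $i[v]$ are independent. So $h_i(F)$ has mean $z_u$ and variance at most $\varepsilon$. Thus

$$\sum_{i\notin F}w_ih_i(F)^k\le\frac1n\sum_{u=1}^n(1-\alpha_u)z_u^k+k\sqrt\varepsilon.$$

We have $z_{u-1}=\varepsilon\alpha_u+(1-\varepsilon)z_u$, and hence $|z_u-z_{u-1}|\le\varepsilon$. Also $\max_{0\le z\le1}(1-z)z^k=1/\rho_k$. Taylor's theorem gives

$$\begin{aligned}
(1-\alpha_u)z_u^k&=(1-z_u)z_u^k+\frac{z_u^k(z_u-z_{u-1})}{\varepsilon}\\
&\le\frac1{\rho_k}+\frac{z_u^{k+1}-z_{u-1}^{k+1}}{(k+1)\varepsilon}+k\varepsilon.
\end{aligned}$$

The middle terms telescope to a nonpositive number because $z_n=0$. By (7), every item pricing earns at most

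$$1/\rho_k+k\sqrt\varepsilon+(k+1)\varepsilon+2n/L+o(1).\tag{8}$$

**Bundling.** At any grand-bundle price, the first type that buys contributes at most $2/L$ to (5). Later types contribute $o(1)$.

Put $\beta=1/\rho_k$ and fix $\zeta>0$. Choose $\varepsilon$, then $n$, then $L$. For all large $H$, (6) and (8) give a block of items with

$$\mathrm{OPT}\ge1-\zeta,\qquad\text{item-pricing revenue}\le\beta+\zeta,\qquad\mathrm{BRev}\le\zeta.$$

Its total value $W_1$ satisfies $\Pr[W_1>0]=o(1)$.

**A second block.** As in Rubinstein's lower bound for additive buyers [R], we add an independent block on which only bundling does well. It uses truncated equal-revenue values [HN1].

Take $\nu$ additive items with independent values distributed as

$$\frac{\beta\min(Z,M)}{\nu(1+\ln M)},\qquad\text{where }\Pr[Z\ge z]=1/z\ \text{ for }z\ge1.$$

Their sum $W_2$ has mean $\beta$ and is at most $M$. Their separate-sale revenue is $\beta/(1+\ln M)$, which is at most $\zeta$ for large $M$. For large $\nu$, their bundle revenue is at least $\beta-\zeta$ by the law of large numbers.

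Values are additive across the two blocks. In the combined instance, $\mathrm{OPT}\ge1+\beta-2\zeta$, and item prices earn at most $\beta+2\zeta$. A grand-bundle price $p$ earns at most

$$p\Pr[W_2\ge p]+p\Pr[W_1>0,\ W_1\ge p-M]\le\beta+M\Pr[W_1>0]+\zeta.$$

For large $H$, this is also at most $\beta+2\zeta$. As $\zeta\to0$, the resulting lower bound on the ratio tends to $(1+\beta)/\beta=\rho_k+1$. ∎

### Part (b): deterministic mechanisms and bounded menus

Let $m=s+1$. Give each item $i$ the single hyperedge $([m]\setminus\{i\},i)$, of weight $L-1$. Then $d=k=s$. With $t_i=x_i/L$, we have

$$f_i(S)=\begin{cases}1,&S=[m],\\ 1/L,&i\in S\ne[m],\\ 0,&i\notin S.\end{cases}$$

Use the indices $e=(r-1)m+i$ for $1\le r\le J$ and $i\in[m]$, with $i(e)=i$ and $w_e=1$.

**A large menu.** Put $\kappa_r=1-(1-1/L)^r$. For the index $e=(r-1)m+i$, offer the lottery that gives $[m]$ with probability $\kappa_{r-1}$ and $\{i\}$ otherwise. Its price is $(\kappa_r-\kappa_{r-1})H^e$.

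Type $e$ values this lottery at $\kappa_rH^e$, so its utility is $\kappa_{r-1}H^e$. It values every earlier lottery at no more than $\kappa_{r-1}H^e$. For large $H$, later lotteries cost more than its total value. Hence type $e$ buys its own lottery, and (5) gives

$$\mathrm{OPT}\ge m\kappa_J-o(1).$$

**A menu with at most $N$ entries.** Let $b_e$ be the largest probability of receiving $[m]$ among the entries chosen by types $1,\dots,e$. Set $b_0=0$.

Type $e$ values its chosen entry at no more than $(b_e+1/L)H^e$. By copying an earlier type or buying nothing, it can obtain utility at least $b_{e-1}H^e-H^{e-1}$. Therefore

$$\pi_e/H^e\le b_e-b_{e-1}+1/L+1/H.$$

At most $N$ types choose an entry that no earlier type chose. Every other type has $\pi_e/H^e\le1/H$. The increments $b_e-b_{e-1}$ are nonnegative and sum to at most 1, so the revenue is at most $1+N/L+o(1)$.

Choose $L$, then $J$, then $H$ large. The resulting lower bound on the ratio approaches $m=s+1$. ∎

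## 5. Remaining gaps

The least $C$ for which $\mathrm{Rev}\le\mathrm{SRev}+C\,\mathrm{BRev}$ always holds lies in $[1.19,\,1.42]$, by Theorem 1 and the lower bound of [GH]. We do not determine it.

In terms of rank alone, the best ratio for arbitrary deterministic menus lies between $k+1$ and $\rho_k+1.42$. Whether such menus can improve on the leading constant $e$ of item pricing remains open.
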